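\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}\medskip}
\newcommand{\lab}[1]{\bigskip\noindent{\bf #1:}\par\nopagebreak\medskip}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}:\par\nopagebreak\medskip}
\newcommand{\done}{\hspace*{\fill}$\Box$}
\begin{document}

\begin{center}
{\Large\bf A SLAMAN-WEHNER FAMILY CLOSED\\[4pt] UNDER FINITE DIFFERENCES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\it Mathematics Subject Classification}: 03D45 (primary), 03C57, 20K20 (secondary)\\
{\it Keywords and phrases}: enumeration, degree spectrum, completely decomposable group

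\heading{Abstract}

A Slaman-Wehner family is a family of subsets of $\N$ that every non-computable oracle can enumerate but that has no computable enumeration. We construct one that is closed under finite differences, answering a question of Greenberg, Harrison-Trainor, Miller, and Turetsky. The family can be taken to be closed under unions and intersections as well. It follows that there is a completely decomposable group (i.e.\ a direct sum of subgroups of $\Q$) that has an $X$-computable copy precisely when $X$ is not computable, and an ordered abelian group with the same property.

\heading{Introduction}

A set that is computable from every non-computable set is itself computable. One of the surprises of computable structure theory is that the same is not true of structures: Slaman [1998] and Wehner [1998] each produced a structure with no computable copy of which every non-computable set computes a copy. Wehner's example rests on a very slight advantage that an oracle has over an algorithm, that of avoiding a single finite set which the algorithm has committed itself to. My subject here is whether any advantage remains when finite mistakes cost nothing.

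An oracle $X$ {\it enumerates} a family $\F$ of subsets of $\N$ if $\F=\{V_0,V_1,\ldots\}$ for some uniformly $X$-computably enumerable ($X$-c.e.) sequence of sets, repetitions allowed. It is a {\it Slaman-Wehner family} if the oracles that enumerate it are exactly the non-computable ones. We write $A=^*B$ when $A$ and $B$ differ finitely, and $\F$ is {\it closed under finite differences} if $A=^*B\in\F$ implies $A\in\F$. In [2025] Greenberg, Harrison-Trainor, Miller, and Turetsky asked whether a Slaman-Wehner family can be closed under finite differences. They showed that such a family could contain no finite set, and that no one procedure could enumerate it from all non-computable oracles. In the other direction they found families closed under finite differences, with no computable enumeration, that are enumerated by every non-low set, or by every member of a given uniform list of non-computable c.e.\ sets, or by one given non-computable $\Delta_2$ set. Crittenden and Harrison-Trainor [2026], who refer also to work of Faizrahmanov on the question, record it as still open.

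The main result of this paper is that such a family exists. The point of departure is the way in which Moses [2009] handles $\Pi_2$ guesses in his work on the block relation in linear orders. Work is done for a guess only while the guess is {\it on}; in between, the finite piece built so far lies fallow inside some genuine block, where it does no harm if the guess never returns and from which it can be reclaimed if it does. What makes this possible is a supply of suitable blocks in every interval. We shall enumerate a family in the same manner, with a genuine member of the family absorbing the finite piece built for a guess. The supply that we need is a member inside each of certain computable sets, the {\it cores}, and the family is designed so that just the non-computable oracles can provide it. Different oracles will do so by different methods. The step that allows one family to accommodate all of them is the observation that the correctness of a method is a $\Pi_3$ property, which a diagonalization can afford to guess at.

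The question arose from a problem of Downey and Goncharov, who asked for an abelian group whose copies are computed by just the non-computable sets. Finite differences enter because, by Baer [1937], the set of primes dividing an element of a subgroup of $\Q$ is an invariant of that group only up to finite difference. Melnikov [2009] obtained a completely decomposable group whose copies are computed by just the non-low sets. Crittenden and Harrison-Trainor [2026] recently solved the problem with a torsion-free group built by methods from the proof of Borel completeness, bypassing the question about families. A corollary to our theorem strengthens their result: the group can be a direct sum of subgroups of $\Q$. A second corollary gives an ordered abelian group.

\heading{The Main Result}

\lab{THEOREM 1}

{\it There is a family of subsets of $\N$, closed under finite differences, that is enumerated by an oracle $X$ if and only if $X$ is not computable.}

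\lab{PROOF}

We shall define a family $\G$ of c.e.\ sets, show that it has no computable enumeration, and then show how each non-computable oracle enumerates it. Only standard facts about the arithmetical hierarchy are used (see Soare [1987]).

\sub{Preliminary Definitions}

Let $W_0,W_1,\ldots$ be the usual list of c.e.\ sets. For any set $V$ that is being enumerated, $V[s]$ is the finite part that has appeared by stage $s$. The $e$th computable enumeration consists of the {\it columns} $W_e^{j}=\{x:\langle j,x\rangle\in W_e\}$, $j\in\N$. To enumerate a family that is closed under finite differences it is enough to list members that represent all of its $=^*$ classes, since their finite variants can then be added to the list. A {\it combination} of some sets is a set obtained from finitely many of them (at least one) by unions and intersections.

A {\it scheme} is a $\Sigma_3$ set $H\subseteq\N^2$. Its {\it replies} to an index $w$ are the sets $W_v$ with $(w,v)\in H$.
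\begin{itemize}
\item $H$ is {\it sound} if, for every $w$, no combination of its replies to $w$ is $=^*W_w$.
\item An oracle $X$ {\it follows} $H$ if there is a uniformly $X$-c.e.\ sequence $V_0,V_1,\ldots$ in which each $V_w$ differs finitely from some reply to $w$.
\end{itemize}
Notice that $X$ has to enumerate a reply but does not have to find a c.e.\ index for it. By the Recursion Theorem a computable oracle follows no sound scheme. We shall see that every other oracle follows one.

Let $H_0,H_1,\ldots$ be an effective list of all schemes. To say that $H_i$ is unsound is to assert the existence of $w$, of $v_1,\ldots,v_k$ with each $(w,v_r)\in H_i$, and of a combination of the $W_{v_r}$ that is $=^*W_w$. This is a $\Sigma_3$ condition. We may therefore fix a $\emptyset''$-computable enumeration, in stages, of the indices of the unsound schemes.

In diagonalizing against the $e$th computable enumeration we would like to allow the use of just the sound schemes among $H_0,\ldots,H_e$. Not knowing which these are, we make a separate attempt for each guess. An {\it attempt} is a triple $a=(e,I,u)$ with $e,u\in\N$ and $I\subseteq\{0,\ldots,e\}$. It is {\it active} if $u$ is the least stage by which every $i\leq e$ outside $I$ has been enumerated as unsound. Whether an attempt is active can be decided by $\emptyset''$. We will use two other features of this definition:
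\begin{itemize}
\item[(A)] For each $e$ there is an active attempt $(e,I,u)$ in which $I$ consists of exactly those $i\leq e$ for which $H_i$ is sound.
\item[(B)] If $H_i$ is sound, only finitely many active attempts $(e,I,u)$ have $i\notin I$. (Any such attempt has $e<i$, and each pair $e,I$ belongs to at most one active attempt.)
\end{itemize}

Partition $\N$ into uniformly computable infinite sets $T_{a,n}$, one for each attempt $a$ and each $n\in\N$. Let $\pi_{a,n}:\N\to T_{a,n}$ be the increasing bijection, and let $T_a=\bigcup_n T_{a,n}$. The {\it cores} are the sets
\[
B_{a,n}=\N\setminus(T_{a,0}\cup\cdots\cup T_{a,n-1}),\qquad n\geq 1.
\]
Thus the cores of $a$ decrease with $n$, omit $T_{a,0}$, and contain everything outside $T_a$. Fix also a computable function $\iota$ that takes every value infinitely often; the set $T_{a,n}$, for $n\geq1$, is reserved for replies of the scheme $H_{\iota(n)}$.

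Finally, for $a=(e,I,u)$, consider the least code $\langle j,b\rangle$, if there is one, such that
\[
W_e^{j}\cap T_{a,0}\subseteq[0,b).
\]
We call this $j$ the {\it target} of $a$. With $\emptyset''$ we can decide whether $a$ has a target, and find it if so. For any $j$, let $w(a,n,j)$ be an index, computed from $a,n,j$, for the c.e.\ set $\pi_{a,n}^{-1}(W_e^{j})$.

\sub{The Construction}

Each attempt $a=(e,I,u)$ {\it contributes} sets according to two rules.
\begin{itemize}
\item[1:] It contributes all of its cores $B_{a,n}$, with at most one exception: $B_{a,n}$ is withheld if $a$ is active, $a$ has a target $j$, and $n$ is the least number for which $W_e^{j}\cap T_{a,n}$ is infinite.
\item[2:] If $a$ has a target $j$ then, whether or not it is active, it contributes
\[
B_{a,n+1}\cup\pi_{a,n}(U)
\]
for each $n\geq1$ with $\iota(n)\in I$ and each reply $U$ of $H_{\iota(n)}$ to $w(a,n,j)$.
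\end{itemize}
The family $\G$ consists of all sets that differ finitely from a contributed set.

\sub{Final Verification}

The family $\G$ is closed under finite differences, its members are c.e., and every contributed set contains a core. The exception in rule 1 is decidable by $\emptyset''$ and the schemes are uniformly $\Sigma_3$, so $\emptyset''$ can list c.e.\ indices for the contributed sets. Since $=^*$ is a $\Sigma_3$ relation on indices, $\{w:W_w\in\G\}$ is $\Sigma_3$. The theorem follows from four claims.

\medskip\noindent
{\bf Claim 1:} {\it There is no computable enumeration whose columns include all members of $\G$ and are all combinations of members of $\G$. In particular, $\G$ has no computable enumeration.}

Suppose that the $e$th enumeration is one, and let $a=(e,I,u)$ be the active attempt given by (A). Since $a$ contributes a core, some column is disjoint from $T_{a,0}$. So $a$ has a target $j$. The column $W=W_e^{j}$ differs finitely from a combination of contributed sets.

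Intersect all the contributed sets with $T_a$, and sort the results into layers. The layer $L_0$ consists of $T_a$ alone, which is what the sets contributed by other attempts become. For $n\geq1$, the layer $L_n$ consists of $B_{a,n}\cap T_a$ if that core is contributed, and is empty otherwise; the layer $L_n'$ comes from the sets that $a$ contributes for $n$ under rule 2. In the order
\[
L_0,\ L_1,\ L_1',\ L_2,\ L_2',\ \ldots
\]
every set in a layer contains every set in each later layer. So two combinations drawn from different layers are comparable, and their union and intersection are those same two sets. By induction, any combination of sets from the layers is a combination of sets from a single layer. Hence $W\cap T_a$ differs finitely from a combination drawn from one layer.

That layer is not $L_0$, because $W\cap T_{a,0}$ is finite. If it were $L_n$ with $n\geq 1$, then $n$ would be least with $W\cap T_{a,n}$ infinite, and $B_{a,n}$ would have been withheld. If it were $L_n'$, then $\iota(n)\in I$ and, restricting to $T_{a,n}$, the set $W_{w(a,n,j)}$ would differ finitely from a combination of replies of $H_{\iota(n)}$ to $w(a,n,j)$. But every scheme with index in $I$ is sound. This proves Claim 1.

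\medskip\noindent
{\bf Claim 2:} {\it Suppose that there are uniformly $X$-c.e.\ sets $N_{a,m}\in\G$ with $N_{a,m}\subseteq B_{a,m}$, for all $a$ and all $m\geq1$. Then $X$ enumerates $\G$.}

The statement that $W_w\in\G$ and $B_{a,m}\subseteq W_w$ is $\Sigma_3$. So there is a computable relation $R$ such that the statement is true if and only if, for some $z$, $R(w,a,m,z,s)$ holds for infinitely many $s$. Call $g=(w,a,m,z)$ a guess, and say that it is {\it on} at stage $s$ if $R(w,a,m,z,s)$ holds. For each guess $X$ enumerates the set
\[
N_{a,m}\ \cup\ \bigcup\{W_w[s]: g\mbox{ is {\it on} at stage }s\}.
\]
If $g$ is {\it on} only finitely often, this set consists of $N_{a,m}$ and a finite fallow piece of $W_w$, and so it is in $\G$. If $g$ is {\it on} infinitely often, then $N_{a,m}\subseteq B_{a,m}\subseteq W_w$, and the set is $W_w$, which is in $\G$. Every contributed set contains a core and therefore arises in this second way. This proves Claim 2. (With $\emptyset$ in place of $N_{a,m}$, this is the argument for the theorem of Yates [1969] that a $\Sigma_3$ class of c.e.\ sets containing the finite sets has a computable enumeration.)

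\medskip\noindent
{\bf Claim 3:} {\it If $X$ follows a sound scheme, then $X$ enumerates $\G$.}

Let $X$ follow the sound scheme $H_i$ by way of the sets $V_w$. By (B), the attempts with $i\notin I$ withhold only finitely many cores altogether. Fix $n_0$ such that none of them withholds a core $B_{a,n}$ with $n\geq n_0$. Given $a=(e,I,u)$ and $m\geq1$, let $n$ be the least number with $n\geq\max(m,n_0)$ and $\iota(n)=i$. We define a set $N_{a,m}\subseteq B_{a,n}\subseteq B_{a,m}$ as required by Claim 2.

If $i\notin I$, take $N_{a,m}=B_{a,n}$, which is contributed by the choice of $n_0$.

If $i\in I$, consider for each $j$ the following $X$-c.e.\ subset of $B_{a,n}$:
\[
Y_j=B_{a,n+1}\cup\pi_{a,n}(V_{w(a,n,j)}).
\]
Let $q_s=\langle j_s,b_s\rangle$ be the least code with $W_e^{j_s}[s]\cap T_{a,0}\subseteq[0,b_s)$. This is a computable non-decreasing sequence. Put
\[
N_{a,m}=\bigcup_s\Bigl(Y_{j_s}[s]\cup\bigl(B_{a,n}\cap[0,q_s)\bigr)\Bigr).
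\]
If $a$ has a target $j$, then $q_s$ is eventually constant, with $j_s=j$. In that case $N_{a,m}=^*Y_j$, which differs finitely from a set contributed under rule 2. If $a$ has no target, then $q_s$ tends to infinity and the pieces built for the discarded guesses are all absorbed: $N_{a,m}=B_{a,n}$, which is contributed under rule 1. This proves Claim 3.

\medskip\noindent
{\bf Claim 4:} {\it Every non-computable $X$ follows a sound scheme.}

There are three cases. In each we are given an index $w$, write $W=W_w$, and define an $X$-c.e.\ set $V=V_w$ uniformly in $w$. We identify $X$ with its characteristic sequence.

\medskip\noindent
{\it Case 1: $X\not\leq_T\emptyset''$.} As in Wehner's argument, we code $X$ into $V$ for as long as $W$ agrees with the coding. Here a bit is coded by whether a set is finite or infinite, so the coding is carried out on a $\Pi_2$ guessing tree.

Let $\alpha$ range over the finite sequences from $\N\cup\{\infty\}$. Partition $\N$ into uniformly computable infinite sets $D_\alpha$, and let $E_\alpha$ be the union of the $D_\beta$ with $\beta\succeq\alpha$. Let $c_\alpha\in\N\cup\{\infty\}$ be the cardinality of $W\cap D_\alpha$. With $k$ ranging over $\N$, define sets $V^\alpha\subseteq E_\alpha$ by
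\[
V^\alpha=
\begin{cases}
(E_\alpha\setminus E_{\alpha\infty})\ \cup\ \{x\in V^{\alpha\infty}:x<c_\alpha\}&\mbox{if }X(\lh(\alpha))=1,\\[4pt]
\bigcup_{k<c_\alpha}E_{\alpha k}\ \cup\ \bigcup_{k\leq c_\alpha}V^{\alpha k}&\mbox{if }X(\lh(\alpha))=0.
\end{cases}
\]
For $x\in D_\beta$ these equations determine membership by a finite recursion along the initial segments of $\beta$. The conditions on $c_\alpha$ are c.e.\ and occur positively, so the $V^\alpha$ are uniformly $X$-c.e. Let $V$ be the set at the root.

The true path is given by $\alpha_0=\langle\,\rangle$ and $\alpha_{r+1}=\alpha_r c_{\alpha_r}$. Let $P(r)=1$ if $c_{\alpha_r}=\infty$, and $P(r)=0$ otherwise. Both the path and $P$ are computable from $\emptyset''$, uniformly in $w$. Put
\[
S_r^1=E_{\alpha_r}\setminus E_{\alpha_r\infty},\qquad
S_r^0=\bigcup_{k<c_{\alpha_r}}E_{\alpha_r k},\qquad
U_n=\bigcup_{r<n}S_r^{P(r)}\ \cup\ S_n^{1-P(n)}.
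\]
The sets $U_n$ do not depend on $X$, and $\emptyset''$ computes indices for them from $w$ and $n$. So there is a scheme whose replies to $w$ are $U_0,U_1,\ldots$.

Since $X\not\leq_T\emptyset''$, there is a least $n$ with $X(n)\neq P(n)$. For $r<n$ the equations give $V^{\alpha_r}=S_r^{P(r)}\cup V^{\alpha_{r+1}}$. If $X(n)=1$ then $c_{\alpha_n}$ is finite and $V^{\alpha_n}=^*S_n^1$. If $X(n)=0$ then $c_{\alpha_n}=\infty$ and $V^{\alpha_n}=S_n^0$. Thus $V=^*U_n$, and $X$ follows the scheme.

For soundness, observe that $S_r^1$ contains $D_{\alpha_r}$, that $S_r^0$ is disjoint from it, and that $S_r^{P(r)}$ is disjoint from $E_{\alpha_{r+1}}$. Also, $S_n^{1-P(n)}$ contains $E_{\alpha_{n+1}}$ if $P(n)=0$ and is disjoint from it if $P(n)=1$. So $U_n$ contains $D_{\alpha_r}$ or is disjoint from it according as $p_n(r)$ is $1$ or $0$, where
\[
p_n(r)=\begin{cases}P(r)&\mbox{if }r<n,\\ 1-P(n)&\mbox{if }r\geq n.\end{cases}
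\]
These patterns form a chain in the pointwise order: for $n<n'$ we have $p_n\geq p_{n'}$ if $P(n)=0$, and $p_n\leq p_{n'}$ if $P(n)=1$. Hence any combination of the replies agrees on $\bigcup_r D_{\alpha_r}$ with a single $U_n$. Its intersection with $D_{\alpha_n}$ is then infinite exactly when that of $W$ is finite, so it is not $=^*W$.

\medskip

In the remaining cases $X\leq_T\emptyset''$. We will arrange that $V\neq^*W$, and that $V$ differs finitely from a c.e.\ set whose index $\emptyset''$ can compute from $w$. The scheme that has this set as its only reply to $w$ is then sound, and $X$ follows it. For these two cases identify $\N$ computably with the set of finite binary strings, and let $C(\sigma)$ be the set of strings extending $\sigma$.

\medskip\noindent
{\it Case 2: $X\leq_T\emptyset''$ but $X\not\leq_T\emptyset'$.} Let $d_n\in\N\cup\{\infty\}$ be the cardinality of $W\setminus C(X\rs n)$, and let $k_s$ be the cardinality of $W[s]$. Put
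\[
V=\bigcup_n\{x\in C(X\rs n):\lh(x)<d_n\}\ \cup\ \bigcup_s\{x\in C(X\rs k_s):\lh(x)\leq s\}.
\]
If $W$ is finite, with $k$ elements, then the first union is finite and $V=^*C(X\rs k)$, which is infinite.

Suppose that $W$ is infinite. If every $d_n$ were finite, a computable one-to-one listing of $W$ would converge to $X$, making $X\leq_T\emptyset'$. So there is a least $n$ with $d_n=\infty$, and $C(X\rs n)\subseteq V$. Elements of $V$ outside $C(X\rs n)$ come only from the terms of the first union with index below $n$ and the terms of the second with $k_s<n$. These are finitely many finite sets. So $V=^*C(X\rs n)$, and $W\setminus V$ is infinite.

In either event $V\neq^*W$. Since $\emptyset''$ computes $X$, it can tell which event occurs and find the string $X\rs k$ or $X\rs n$.

\medskip\noindent
{\it Case 3: $X\leq_T\emptyset'$.} This is a permitting argument, and the part of the proof closest in purpose to the example for a single $\Delta_2$ set in Greenberg, Harrison-Trainor, Miller, and Turetsky [2025]. Fix a computable approximation $X_s$ to $X$.

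Let $t_0=0$. Given $t_k$, let $t_{k+1}$ be the least $s>t_k$, if there is one, such that $W[s]$ contains a string with length in $(t_k,s]$. Let $x_k$ be the first such string and let $\tau_k=x_k\rs k$, which makes sense because $t_k\geq k$. When $t_k$ is defined, let $Z_k$ be the set of strings with length in $(t_k,t_{k+1}]$, or with length greater than $t_k$ if $t_{k+1}$ is undefined. Given a non-empty string we can compute the $Z_k$ to which it belongs.

Say that $k$ is {\it released} if $\tau_k$ is defined and both of the following hold:
\begin{itemize}
\item[(i)] $\tau_k\prec X_s$ for some $s>k$;
\item[(ii)] $\tau_k\prec\tau_l$ for some $l>k$.
\end{itemize}
This is a c.e.\ condition. Define a c.e.\ set $A$ and an $X$-c.e.\ set $V$ by
\begin{align*}
A&=\bigcup\{Z_k\setminus\{x_k\}:t_{k+1}\mbox{ is defined}\}\ \cup\ \{x_k:k\mbox{ is released}\},\\
V&=A\ \cup\ \bigcup\{Z_k\cap C(X\rs k):t_k\mbox{ is defined}\}.
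\end{align*}
If $W$ is finite, there is a last $k$ for which $t_k$ is defined. Then $A$ is finite and $V=^*C(X\rs k)$, which is infinite.

Suppose that $W$ is infinite, so that every $t_k$ is defined. An element of $V\setminus A$ must be an $x_k$ with $\tau_k\prec X$ and $k$ not released. There is at most one of these, since if $k<l$ and both $\tau_k$ and $\tau_l$ are initial segments of $X$, then $k$ is released. So $V=^*A$. Moreover, infinitely many $k$ are not released. For suppose that every $k\geq k_0$ were. By (i) the strings $\tau_k$ would converge to $X$. By (ii) we could search effectively for $k_0<k_1<\cdots$ with $\tau_{k_0}\prec\tau_{k_1}\prec\cdots$. The union of this chain would be $X$, which is not computable. So infinitely many $x_k$ lie in $W\setminus A$.

In either event $V\neq^*W$, and $\emptyset''$ can tell which event occurs and give an index for $C(X\rs k)$ or for $A$. This completes the proof of Claim 4.

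\medskip

By Claims 3 and 4 every non-computable oracle enumerates $\G$, and by Claim 1 no computable oracle does.

\done

\medskip

Claim 1 proves more than Theorem 1 requires, and the surplus is what we need for groups.

\lab{THEOREM 1 EXTENDED}

{\it There is a Slaman-Wehner family $\F$ that is closed under finite differences and under the union and intersection of any two members. A single procedure enumerates it from every oracle $X\not\leq_T\emptyset''$.}

\lab{PROOF}

Let $\F$ be the family of all combinations of members of $\G$. It is closed under unions and intersections. It is also closed under finite differences: to prescribe the values of a combination on a finite set, give those values to each of the sets being combined. An enumeration of $\G$ yields one of $\F$, so every non-computable oracle enumerates $\F$. By Claim 1 there is no computable enumeration. Finally, the scheme in Case 1 and the procedure for following it are the same for all $X\not\leq_T\emptyset''$. So the numbers $i$ and $n_0$ in Claim 3 can be fixed once for all of these oracles, and the rest of Claims 2 and 3 is uniform.

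\done

\bigskip

There is little room for further improvement. By the result of Greenberg, Harrison-Trainor, Miller, and Turetsky quoted in the introduction, the single procedure cannot be made to work for all non-computable oracles. In our proof an oracle below $\emptyset''$ has to be told a sound scheme, how to follow it, and the number $n_0$.

The replies in Cases 1 and 2 are computable sets, whereas the set $A$ in Case 3 is only c.e. This too cannot be avoided: {\it A Slaman-Wehner family that is closed under finite differences has a non-computable member.} To see this, let $X$ be a 1-generic set with a computable approximation $X_s$, and suppose that it enumerates the family as $\Phi_0^X,\Phi_1^X,\ldots$, with each $\Phi_n^X$ computable. Write $\Phi_n^\sigma$ for the finite set enumerated in $\lh(\sigma)$ steps with oracle $\sigma$. The strings $\sigma$ with $\Phi_n^\sigma\not\subseteq\Phi_n^X$ form a c.e.\ set that contains no initial segment of $X$. By genericity, some initial segment of $X$ has no extension in this set. Hence $\bigcup_s\Phi_n^{X_s\rs s}=^*\Phi_n^X$ for every $n$, and these unions provide a computable enumeration of the family, which is a contradiction.

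It follows that complementation cannot be added to the operations in the extended theorem: {\it No Slaman-Wehner family is closed under both finite differences and complements.} A set that is not c.e.\ is c.e.\ in only a meager collection of oracles, so every member of a Slaman-Wehner family is c.e., and closure under complements would make every member computable.

\heading{Completely Decomposable Groups}

A torsion-free abelian group is {\it completely decomposable} if it is a direct sum of subgroups of $\Q$. Let $p_0,p_1,\ldots$ now denote the primes and, for $A\subseteq\N$, let $Q_A$ be the subgroup of $\Q$ generated by $1$ and the $1/p_n$ with $n\in A$. It consists of the rationals whose denominators are products of distinct primes $p_n$ with $n\in A$. For a non-zero element $g$ of a torsion-free abelian group, let
\[
\delta(g)=\{n: p_n\mbox{ divides }g\mbox{ in that group}\}.
\]
If $g\in Q_A$ is non-zero and $p_n$ divides neither its numerator nor its denominator, then $n\in\delta(g)$ just when $n\in A$. So $\delta(g)=^*A$. In a direct sum, $\delta(g)$ is the intersection of the sets $\delta(h)$ over the non-zero components $h$ of $g$. Coding a family into a direct sum of groups $Q_A$ therefore loses information in two ways, through finite differences and through intersections. The family of the extended theorem is unaffected by either.

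\lab{COROLLARY 1}

{\it There is a completely decomposable torsion-free abelian group that has an $X$-computable copy if and only if $X$ is not computable.}

\lab{PROOF}

Let $\F$ be the family of the extended theorem, and let $G$ be the direct sum of countably infinitely many copies of $Q_A$ for each $A\in\F$.

If $X$ is not computable, it enumerates $\F$ as $F_0,F_1,\ldots$. Then $\bigoplus_{n,k\in\N}Q_{F_n}$ is isomorphic to $G$, and it is an $X$-c.e.\ subgroup of the computable group $\bigoplus_{n,k\in\N}\Q$. Pulling the operation back along an $X$-computable one-to-one listing of this subgroup gives an $X$-computable copy of $G$.

In a computable copy of $G$ the sets $\delta(g)$, for $g\neq0$, would be uniformly c.e. Each differs finitely from an intersection of finitely many members of $\F$, and so belongs to $\F$. Each $A\in\F$ differs finitely from $\delta(g)$ for any non-zero $g$ in a summand $Q_A$. These sets and their finite variants would thus form a computable enumeration of $\F$, and there is none.

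\done

\lab{COROLLARY 2}

{\it There is an ordered abelian group that has an $X$-computable copy for every non-computable $X$, although not even its underlying group has a computable copy.}

\lab{PROOF}

Color the rationals with the members of $\F$ so that each color is dense, and let $A(q)$ be the color of $q$. Order $\bigoplus_{q\in\Q}Q_{A(q)}$ by giving a non-zero element the sign of its non-zero component of greatest index. By the back-and-forth argument, any two such colorings are carried one to the other by an automorphism of $(\Q,<)$. So the isomorphism type of this ordered group does not depend on the coloring. Its underlying group is the group $G$ of Corollary 1, which has no computable copy.

Fix a computable $c:\Q\to\N$ that takes each value on a dense set. If $X$ is not computable and enumerates $\F$ as $F_0,F_1,\ldots$, then $A(q)=F_{c(q)}$ is a coloring of the required kind. It presents our ordered group as an $X$-c.e.\ subgroup of the computable ordered group $\bigoplus_{q\in\Q}\Q$, and an $X$-computable copy is obtained as before.

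\done

\heading{References}

\begin{itemize}

\item[][1937] R.\ Baer, {\it Abelian groups without elements of finite order}, Duke Math.\ J.\ {\bf 3}, 68-122

\item[][2026] G.\ Crittenden and M.\ Harrison-Trainor, {\it On the Borel completeness of torsion-free abelian groups and a Slaman-Wehner degree spectrum}, arXiv:2610.05451

\item[][2025] N.\ Greenberg, M.\ Harrison-Trainor, J.\ Miller, and D.\ Turetsky, {\it Enumerations of families closed under finite differences}, preprint

\item[][2009] A.\ Melnikov, {\it Enumerations and completely decomposable torsion-free abelian groups}, Theory Comput.\ Syst.\ {\bf 45}, 897-916

\item[][2009] M.\ Moses, {\it The block relation in computable linear orders}, arXiv:0904.4286

\item[][1998] T.\ Slaman, {\it Relative to any nonrecursive set}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 126}, 2117-2122

\item[][1987] R.\ Soare, {\it Recursively enumerable sets and degrees}, Springer-Verlag, Berlin

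\item[][1998] S.\ Wehner, {\it Enumerations, countable structures and Turing degrees}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 126}, 2131-2139

\item[][1969] C.\ E.\ M.\ Yates, {\it On the degrees of index sets II}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 135}, 249-266

\end{itemize}

\end{document}
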